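\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\W}{\widehat{W}(A_3^{(1)})}
\newcommand{\nod}{\Delta^{\operatorname{nod}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

{\noindent\Large\bf On birational and algebraic equivalence of discrete Painlev\'e equations, nodal curves and unfoldings}
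\medskip

\begin{flushleft}
\emph{Keywords}: Discrete Painlev\'e equations, Sakai surfaces, nodal curves, folding transformations, orthogonal polynomials.\\[3pt]
\emph{MSC2020}: 39A36, 33E17, 14J26, 14E07, 33C45.
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the equivalence problem for discrete Painlev\'e equations with non-periodic coefficients, for every surface type, every configuration of nodal curves and every generator of infinite order. We do this for multivalued algebraic changes of variables as well as birational ones.
The complete birational invariant is the Sakai surface together with a vector, the drift.
The complete algebraic invariant is a canonical finite cover of this pair, which is again a Sakai surface.
It follows that every algebraic change of variables is an inverse folding followed by a folding, and has at most $24$ branches.
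For surface type $D_5^{(1)}$ we list all nodal families of equations and their symmetry groups.
As an application, the four examples from Laguerre and Meixner weights studied by Dzhamay, Filipuk and Stokes extend to six classes, no two of which are related even algebraically.
\end{abstract}

\section{Introduction}

Recurrence coefficients of semi-classical orthogonal polynomials are a rich source of discrete Painlev\'e equations \cite{VA}. The recurrences come in coordinates dictated by the weight, so one needs a way to decide when two of them are the same equation. This is the discrete form of the Painlev\'e equivalence problem \cite{Cla}.

In Sakai's theory \cite{Sak} an equation is a sequence of isomorphisms between rational surfaces. It has a surface type $\mathcal R$ and a generic symmetry type $\mathcal R^\perp$, and it is generated by an element $w$ of an extended affine Weyl group. The procedure of \cite{DFS20} extracts these data from a given recurrence. Dzhamay, Filipuk and Stokes \cite{DFS26} applied it to four systems of surface type $D_5^{(1)}$. They found that the systems differ in the conjugacy class of $w$ or in the presence of a nodal curve, and they computed the symmetry group when there is one such curve. They proposed that an equation be specified by a tuple $(\mathcal R,\mathcal R^\perp,\mathcal C,\mathcal S,[w])$, which also records parameter constraints $\mathcal C$ and the resulting symmetry group $\mathcal S$.

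Three questions remain. First, conjugacy is given in \cite{DFS26} as a sufficient condition for equivalence, while its necessity is used without proof. Second, the genericity statements there take the index $n$ to be complex. For orthogonal polynomials $n$ is an integer, and then the surfaces carry further nodal curves which move with $n$. Third, equations with different tuples can be related by non-birational substitutions, so different tuples do not show that two recurrences are unrelated. In this paper we answer all three by finding complete invariants of individual recurrences, of any surface type, under birational and under algebraic changes of variables.

\subsection{Discrete systems from Laguerre and Meixner weights}

We will apply the general results to the systems of \cite{DFS26}, where references for their derivation can be found. The weight $x^\alpha e^{-x}|x-s|^\gamma$ on $[0,\infty)$, with a jump at $x=s$, leads to
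\begin{equation}\label{pL}\tag{pL}
f_{n+1}f_n=\frac{(g_n-n)(g_n-\alpha-n)}{g_n(g_n+\gamma)},\quad
g_{n-1}+g_n=\frac{-\gamma f_n^2+(1-\alpha+s-2n+\gamma)f_n+\alpha+2n-1}{(f_n-1)^2}.
\end{equation}
The weight $(\gamma)_kc^k/((\beta)_k\,k!)$ on $\Z_{\ge0}$ leads to
\begin{equation}\label{gM}\tag{gM}
\begin{aligned}
(x_{n+1}+y_n)(x_n+y_n)&=\frac{\gamma-1}{c^2}\,y_n(y_n-c)\Big(y_n-c\,\frac{\gamma-\beta}{\gamma-1}\Big),\\
(x_n+y_{n-1})(x_n+y_n)&=\frac{x_n(x_n+c)}{x_n-\frac{cn}{\gamma-1}}\Big(x_n+c\,\frac{\gamma-\beta}{\gamma-1}\Big).
\end{aligned}
\end{equation}
We allow all complex parameters, with $s\ne0$ in \eqref{pL} and with $c\neq0$, $\gamma\ne1$ in \eqref{gM}. The other two examples of \cite{DFS26} are \eqref{pL} with $\gamma=0$ and \eqref{gM} with $\beta=1$.

\subsection{Known results on equivalence and foldings}

On the birational side, Mase \cite{Mase} proved that a space of initial conditions has a unique minimisation, in a setting where the effective classes do not depend on $n$. For autonomous maps of quadratic degree growth, Blanc and D\'eserti \cite{BD} obtained a conjugacy invariant from the growth rate. Our birational arguments are in the spirit of these works. Nodal curves for the differential equations were classified by Saito and Terajima \cite{ST}, and a symmetry group for constrained $D_5^{(1)}$ surfaces was computed in \cite{DSSW}.

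On the algebraic side, a \emph{folding} is a transformation obtained by dividing the surface by a finite group of automorphisms. Foldings were classified for the differential equations by Tsuda, Okamoto and Sakai \cite{TOS}, who observed that fixed points produce nodal curves on the quotient. The $q$-difference case is due to Bershtein and Shchechkin \cite{BS}, who also showed that their groups are solvable. Both classifications assume that the transformation is a quotient map. We are not aware of an earlier proof that foldings account for all algebraic transformations of discrete Painlev\'e equations. Related questions for the differential equations are studied by model theory in \cite{FN,EN}.

\subsection{Summary of results}

Precise definitions are in Section \ref{sec:setup}. Throughout we exclude periodic coefficients: $q$ is not a root of unity in the multiplicative case, and the step is not a torsion point in the elliptic case.

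Some power $w^N$ of the generator is the translation by a vector $Nh$. We call $h$ the \emph{drift}. With $X$ the surface at the initial time, we call $(X,h)$ the \emph{drift pair} of the equation. A nodal curve is \emph{persistent} if it is orthogonal to $h$. A \emph{change of variables} is a sequence of algebraic correspondences that intertwines two equations and has bounded degree. Its coefficients may depend on $n$ in any way.

\begin{maintheorem}\label{thm:bir}
Consider two discrete Painlev\'e equations, of any surface types, with drift pairs $(X,h)$ and $(X',h')$.
\begin{enumerate}[(1)]
\item The degrees of any sequence of correspondences intertwining them are periodic in $n$, or asymptotic to $Cn^2$, or asymptotic to $Cn^4$, with $C>0$.
\item The equations are birationally equivalent if and only if $(X,h)\cong(X',h')$. Every birational change of variables consists of isomorphisms of the surfaces.
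\item If two families of equations, with generators $w,w'$ and sets of nodal classes $\Delta,\Delta'$, are equivalent, then there is an isometry $g$ of Picard lattices that matches the components of the anticanonical divisors and satisfies $g(\Delta)=\Delta'$ and $gwg^{-1}=w'$.
\end{enumerate}
\end{maintheorem}

Part (3) is the converse of the sufficient condition in \cite[Sec.~3.1]{DFS26}. Our main result is the following. Let $\mathsf M\subset\Pic(X)$ be generated by the components of the anticanonical divisor and the persistent nodal curves.

\begin{maintheorem}\label{thm:alg}
Every discrete Painlev\'e equation has a canonical \emph{unfolding}. This is a drift pair $(\widetilde X,\tilde h)$ with a solvable group $G$ of at most $24$ automorphisms, such that $\widetilde X/G$ is birational to $X$ and the following hold.
\begin{enumerate}[(1)]
\item Two equations are algebraically equivalent if and only if $(\widetilde X,\tilde h)\cong(\widetilde X',\tilde h')$. Every algebraic change of variables has the form $X\dashleftarrow\widetilde X\cong\widetilde X'\dashrightarrow X'$, where the outer arrows are the quotient maps.
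\item The following are equivalent: $G$ is trivial; $\Pic(X)/\mathsf M$ is torsion-free; every algebraic change of variables from the equation, or from an iterate of it, to a discrete Painlev\'e equation is single-valued.
\item The conditions in (2) hold if there are no persistent nodal curves and $\mathcal R\neq A_7^{(1)\prime}$.
\end{enumerate}
\end{maintheorem}

Here $A_7^{(1)\prime}$ is the type whose lattice $A_7$ is not primitive in $E_8$. For surface type $D_5^{(1)}$ we make the classification explicit, including generators that are not translations.

\begin{maintheorem}\label{thm:D5}
Every nodal family of equations of surface type $D_5^{(1)}$ is equivalent to exactly one family in Table \ref{table}. The possible nodal types and their symmetry groups are:
\begin{enumerate}[(1)]
\item no nodal curves, with $\W$;
\item $A_1$, with $\big(W(A_1^{(1)})\times W(A_1^{(1)})\big)\rtimes\Z/2\Z$;
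\item $2A_1$, with $W(A_1^{(1)})\times\Z/2\Z$;
\item $A_2$, with $W(A_1^{(1)})$.
\end{enumerate}
\end{maintheorem}

The groups in (1) and (2) are those of \cite{Sak} and \cite{DFS26} respectively.

\begin{maintheorem}\label{thm:weights}
Let $n$ run through the sufficiently large integers.
\begin{enumerate}[(1)]
\item The persistent nodal curves of \eqref{pL} have type $\emptyset$, $A_1$ or $2A_1$ according as none, one or both of $\alpha,\gamma$ are integers.
\item Those of \eqref{gM} have type $\emptyset$, $A_1$ or $A_2$ according as none, one or all of $\beta,\gamma,\beta-\gamma$ are integers.
\item Equations from two different ones of these six classes are never algebraically equivalent. Moreover, no iterate of \eqref{pL} is algebraically equivalent to an iterate of \eqref{gM}, for any values of the parameters.
\end{enumerate}
\end{maintheorem}

Section \ref{sec:setup} sets up the definitions. Theorems \ref{thm:bir} and \ref{thm:alg} are proved in Sections \ref{sec:bir} and \ref{sec:alg}, and Theorems \ref{thm:D5} and \ref{thm:weights} in Section \ref{sec:D5}. Section \ref{sec:disc} discusses the scope of the results.

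\section{Sakai surfaces, drift and changes of variables}\label{sec:setup}

\begin{notation}
We work over $\C$. We write $\bullet$ for the intersection form, $|z|^2=-z\bullet z$, $\equiv$ for numerical equivalence and $e(\cdot)$ for the topological Euler number. The Hodge index theorem is used in the following form: if $F\not\equiv0$ and $F\bullet F=F\bullet z=0$, then $|z|^2\ge0$, with equality only if $z$ is numerically a multiple of $F$.
\end{notation}

\subsection{Surfaces and nodal curves}

In this paper a \emph{Sakai surface} is a smooth projective rational surface $X$ with an effective anticanonical divisor $D=\sum_{i=0}^r m_iD_i$ such that $D\bullet D_i=0$ for all $i$ and $\dim|kD|=0$ for all $k\ge1$. The condition for $k>1$ is our non-periodicity assumption, and it is automatic for additive types. We write $\delta=[D]$, which is a nef class.

We recall from \cite{Sak} that $X$ is a nine-fold blowup of $\p^2$, so $e(X)=12$ and $\delta^\perp/\Z\delta$ is the negative definite lattice $E_8$. The divisor $D$ is connected and has the shape of a fibre in Kodaira's list. Its support has Euler number $0$, $r+1$ or $r+2$ for elliptic, multiplicative or additive type respectively. A \emph{nodal curve} is a smooth rational $(-2)$-curve disjoint from $D$, and $\nod$ is the set of their classes. The next two lemmas are standard; for the first compare \cite[Sec.~3]{LSX}.

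\begin{lemma}\label{lem:nodal}
An irreducible curve $C$ with $C\bullet\delta=0$ is a component of $D$ or a nodal curve. The nodal curves have negative definite intersection matrix. Their classes and those of the $D_i$ are linearly independent.
\end{lemma}
\begin{proof}
Let $B\ne0$ be effective, orthogonal to $\delta$, and without components in $D$. Then $B\bullet B<0$, since otherwise $B\in|kD|$ for some $k$ by the Hodge index theorem. Adjunction gives the first claim. The second holds because the square of $\sum x_jC_j$ is at most that of $\sum|x_j|C_j$. A linear relation therefore involves only the $D_i$. As $D$ is connected, a combination of the $D_i$ orthogonal to all of them is a multiple of $D$, so the relation is trivial.
\end{proof}

For additive types the period map $\chi$ is a $\C$-valued linear function on the symmetry root lattice, normalised by $\chi(\delta)=1$. By \cite[Prop.~22]{Sak}, the real roots on which $\chi$ vanishes form the finite root system with base $\nod$.

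\begin{lemma}\label{lem:parabolic}
Let $X$ be of additive type with $\mathcal R^\perp=E_8^{(1)}$, $E_7^{(1)}$ or $A_3^{(1)}$. Then $\nod$ is conjugate under $W(\mathcal R^\perp)$ to a proper subset of the simple roots.
\end{lemma}
\begin{proof}
For all but countably many $x\in\mathbb R$, the real function $\chi_x=\operatorname{Re}\chi+x\operatorname{Im}\chi$ vanishes on the same roots as $\chi$. Since $\chi_x(\delta)=1$, the Weyl group moves $\chi_x$ into the closed fundamental alcove. There the vanishing simple roots form a base of the vanishing roots. Any two bases of a finite root system are conjugate.
\end{proof}

\subsection{Translations and the drift}

\begin{definition}\label{def:eq}
A \emph{discrete Painlev\'e equation} is a sequence of isomorphisms $\varphi_n:X_n\to X_{n+1}$ of Sakai surfaces, $n\geq0$, together with birational morphisms $\pi_n$ from $X_n$ to $\p^2$ or $\p^1\times\p^1$ and isometries of all $\Pic(X_n)$ with one lattice. We require the following to be independent of $n$: the class $\delta$, the set of classes of the $D_i$, the class $H$ of $\pi_n^*\mathcal O(1)$ or $\pi_n^*\mathcal O(1,1)$, and the \emph{generator} $w=(\varphi_n)_*$. The generator must have infinite order.
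\end{definition}

The recurrence itself is the sequence of maps $\pi_{n+1}\varphi_n\pi_n^{-1}$. The nodal classes may depend on $n$.

Put $X=X_0$ and $V=(\delta^\perp/\Z\delta)\otimes\Q$. For $h\in V$, Kac's formula \cite[\S6.5]{Kac}
\[
\tau_h(F)=F+(F\bullet\delta)h-\big(F\bullet h-\half|h|^2\,F\bullet\delta\big)\delta
\]
defines an isometry of $\Pic(X)_\Q$, independent of the representative of $h$. We have $\tau_h\tau_{h'}=\tau_{h+h'}$, and $g\tau_hg^{-1}=\tau_{g(h)}$ if $g$ fixes $\delta$. Every isometry that fixes $\delta$ and acts trivially on $V$ is some $\tau_h$. Indeed, it agrees with a unique $\tau_h$ on $\delta^\perp$, and an isometry is determined by its restriction to $\delta^\perp$.

The generator acts on the definite lattice $E_8$ with some finite order $N$, so $w^N=\tau_{Nh}$ for a unique $h\in V\setminus\{0\}$, the \emph{drift}. A power of $w$ fixes each $[D_i]$, so $h\bullet D_i=0$. For the translations $T_h$ of \cite{DFS26} the drift is the weight $h$.

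\begin{definition}
A \emph{drift pair} $(X,h)$ is a Sakai surface with a nonzero $h\in V$ orthogonal to all $D_i$. An isomorphism of pairs is an isomorphism of surfaces taking $h$ to $h'$. A nodal curve $C$ is \emph{persistent} if $C\bullet h=0$. We write $U(X,h)$ for the complement in $X$ of $D$ and the persistent nodal curves.
\end{definition}

Since $w$ commutes with $w^N$, it fixes $h$ and commutes with $\tau_h$. In particular, shifting $n$ does not change the drift pair up to isomorphism. The class $H$ on $X_n$ pulls back to $H_n=w^{-n}H=\tau_{-nh}(F_n)$ on $X$, where $F_n=(\tau_hw^{-1})^nH$ is periodic in $n$. With $\ell=H\bullet\delta\in\{3,4\}$ this reads
\begin{equation}\label{eq:Hn}
H_n=F_n-n\ell h+\big(n\,F_n\bullet h+\half\ell|h|^2n^2\big)\delta .
\end{equation}
As $H_n$ is nef, this gives
\begin{equation}\label{eq:sign}
C\bullet h\le0\quad\text{for every nodal curve }C .
\end{equation}

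\subsection{Changes of variables}

A \emph{correspondence} is an irreducible surface $\Gamma\subset X\times X'$ that dominates both factors. Given two equations, any correspondence $\Gamma_0$ between their initial surfaces generates an \emph{intertwining sequence} $\Gamma_{n+1}=(\varphi_n\times\varphi'_n)(\Gamma_n)$. Let $Z$ be a resolution of $\Gamma_0$, with projections $\eta:Z\to X$ and $\eta':Z\to X'$ of degrees $d$ and $d'$. We set
\[
\deg\Gamma_n=\eta^*H_n\bullet\eta'^*H'_n ,
\]
which is the usual degree when $\Gamma_n$ is the graph of a rational map of $\p^2$. Since any two equations admit intertwining sequences, a notion of equivalence must restrict the degrees.

\begin{definition}
An \emph{algebraic change of variables} is an intertwining sequence with $\deg\Gamma_n$ bounded. It is \emph{single-valued} if $d=1$ and \emph{birational} if $d=d'=1$. Two equations are algebraically or birationally \emph{equivalent} if a change of variables of that kind relates them.
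\end{definition}

Written in the coordinates given by $\pi_n\times\pi'_n$, the surface $\Gamma_n$ has degree
\begin{equation}\label{eq:Ln}
L_n\bullet L_n=d\,H\bullet H+d'\,H'\bullet H'+2\deg\Gamma_n,\qquad L_n=\eta^*H_n+\eta'^*H_n',
\end{equation}
in the Segre embedding. So the definition covers all substitutions given by polynomial relations of fixed degree with $n$-dependent coefficients.

Finally, a \emph{family} of equations is a smooth projective family of surfaces $X_b$ over an irreducible variety, with blowdowns and identified Picard lattices, a birational parameter evolution $b\mapsto\bar b$, and maps $\varphi_b:X_b\dashrightarrow X_{\bar b}$ depending rationally on $b$. The orbit of a very general $b$ must be an equation with a fixed generator $w$. We write $\Delta$ for the nodal classes of a very general fibre. Following \cite[Sec.~3]{DFS26}, an \emph{equivalence of families} is a birational identification $\rho$ of parameters commuting with the evolutions, together with birational maps $\upsilon_b:X_b\dashrightarrow X'_{\rho(b)}$, rational in $b$, such that $\upsilon_{\bar b}\varphi_b=\varphi'_{\rho(b)}\upsilon_b$.

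\section{The birational equivalence problem}\label{sec:bir}

\subsection{Balanced correspondences}

\begin{definition}
Let $\Gamma$ be a correspondence between drift pairs $(X,h)$ and $(X',h')$. Let $Z$ be any smooth projective surface mapping onto $\Gamma$, with projections $\eta,\eta'$ of degrees $d,d'$. We call $\Gamma$ \emph{balanced} if
\begin{equation}\label{eq:bal}
\frac1d\,\eta^*\delta\wedge\eta^*h=\frac1{d'}\,\eta'^*\delta'\wedge\eta'^*h'\quad\text{in }\textstyle\bigwedge^2N^1(Z)_\Q .
\end{equation}
\end{definition}

Pullback by a surjective morphism is injective on $N^1$, so the condition does not depend on $Z$. For the same reason, inverses and components of composites of balanced correspondences are balanced. The form on the plane spanned by $\eta^*\delta$ and $\eta^*h$ has radical $\Q\eta^*\delta$. Hence \eqref{eq:bal} means that
\begin{equation}\label{eq:bal2}
\eta^*\delta\equiv\kappa\,\eta'^*\delta'\ \text{ for some }\kappa>0,\qquad\text{and}\qquad
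z:=\nu\,\eta^*h-\eta'^*h'\in\Q\,\eta^*\delta,\ \text{ where }\nu=\kappa d'/d .
\end{equation}

\begin{proposition}\label{prop:growth}
If $\Gamma_0$ is balanced, then $\deg\Gamma_n$ is periodic. Otherwise it is asymptotic to $Cn^2$ or to $Cn^4$, with $C>0$.
\end{proposition}
\begin{proof}
By \eqref{eq:Hn},
\[
\deg\Gamma_n=\tfrac14\ell\ell'|h|^2|h'|^2\,(\eta^*\delta\bullet\eta'^*\delta')\,n^4+O(n^3).
\]
The classes $\eta^*\delta$ and $\eta'^*\delta'$ are nef and nonzero, with square zero. If their product is positive, the growth is quartic and $\Gamma_0$ is not balanced. If it is zero, then $\eta^*\delta\equiv\kappa\,\eta'^*\delta'$ with $\kappa>0$. In that case both classes are orthogonal to $\eta^*h$ and $\eta'^*h'$, and
\[
\eta^*\delta\bullet\eta'^*F'_n=\kappa d'\ell',\qquad \eta'^*\delta'\bullet\eta^*F_n=\kappa^{-1}d\ell .
\]
With $z$ and $\nu$ defined as in \eqref{eq:bal2}, expanding \eqref{eq:Hn} gives
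\begin{equation}\label{eq:deg}
\deg\Gamma_n=\frac{\ell\ell'}{2\nu}|z|^2n^2+n\,z\bullet\Big(\ell'\eta^*F_n-\frac{\ell}{\nu}\,\eta'^*F'_n\Big)+\eta^*F_n\bullet\eta'^*F'_n .
\end{equation}
If $z\notin\Q\eta^*\delta$, then $|z|^2>0$ by the Hodge index theorem, and the growth is quadratic. If $z\in\Q\eta^*\delta$, the first term vanishes. So does the second, because $\eta^*\delta$ has product $d\ell\ell'-\nu^{-1}\kappa d'\ell\ell'=0$ with the bracket. The third term is periodic.
\end{proof}

\subsection{Rigidity}

The following is the usual argument for uniqueness of a relatively minimal model; compare \cite{Mase}.

\begin{lemma}\label{lem:rigid}
A balanced birational map between drift pairs is an isomorphism of pairs.
\end{lemma}
\begin{proof}
Choose a resolution $Z$ of the graph on which no $(-1)$-curve is contracted by both $\eta$ and $\eta'$. If $\eta$ is not an isomorphism, it contracts a $(-1)$-curve $E$, which $\eta'$ does not contract. By \eqref{eq:bal2}, $\eta'^*\delta'\bullet E=0$. Now $K_Z=-\eta'^*\delta'+R'$, with $R'$ effective and $\eta'$-exceptional. So $-1=K_Z\bullet E=R'\bullet E\ge0$, a contradiction. Thus $\eta$ is an isomorphism, and by symmetry so is $\eta'$. Then $\kappa=\nu=1$, and \eqref{eq:bal2} says that $h$ is sent to $h'$.
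\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bir}]
Part (1) is Proposition \ref{prop:growth}. Part (2) follows from it and Lemma \ref{lem:rigid}, since the graph of an isomorphism of pairs is balanced.

For (3), the maps $\upsilon_b$ are given by one rational formula, so they have bounded degree. Along the orbit of a very general $b$ they form a birational change of variables, so $\upsilon_b$ is an isomorphism by (2). The set of $b$ for which $\upsilon_b$ is an isomorphism is constructible, so it contains a dense open set. After shrinking this set, $\upsilon$ is an isomorphism of smooth families over a connected base, and $g=(\upsilon_b)_*$ is independent of $b$. The intertwining relation gives $gw=w'g$. An isomorphism matches the anticanonical divisors and the nodal curves.
\end{proof}

\begin{remark}
Non-conjugate generators can have the same drift. If two such recurrences have isomorphic drift pairs, the change of variables in (2) acts on the lattice by $w'^ngw^{-n}$, which is periodic but not constant. This is why the invariant for families is finer than that for single recurrences.
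\end{remark}

\section{The algebraic equivalence problem}\label{sec:alg}

In this section $U=U(X,h)$, and a \emph{cover} of $U$ means a connected finite \'etale cover. We show in turn that changes of variables give covers, that covers give Sakai surfaces, and that there is a largest cover.

\subsection{Branch curves}

\begin{lemma}\label{lem:branch}
If $(\Gamma_n)$ is an algebraic change of variables, then the normalisation of $X$ in the function field $\C(\Gamma_0)$ is \'etale over $U$.
\end{lemma}
\begin{proof}
The class $L_n$ in \eqref{eq:Ln} is the pullback of the hyperplane class under a birational morphism from $Z$ onto a projective surface of bounded degree. By Bertini's theorem, a general hyperplane section pulls back to a smooth irreducible curve. This curve is birational to a projective curve of bounded degree, so its genus is bounded. By adjunction, $K_Z\bullet L_n$ is bounded above.

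Write $K_Z=\eta^*K_X+R=\eta'^*K_{X'}+R'$ with effective ramification divisors $R$ and $R'$. Then
\[
K_Z\bullet L_n=-d\ell-d'\ell'+\eta_*R\bullet H_n+\eta'_*R'\bullet H'_n .
\]
Since $H_n$ and $H_n'$ are nef, $B\bullet H_n$ is bounded for each component $B$ of $\eta_*R$, that is, for each branch curve. The quadratic term of \eqref{eq:Hn} gives $B\bullet\delta=0$, and then the linear term gives $B\bullet h=0$. By Lemma \ref{lem:nodal}, $B$ is disjoint from $U$. The claim follows from purity of the branch locus.
\end{proof}

\subsection{Covers are Sakai surfaces}

By Lemma \ref{lem:nodal} and \cite{Artin}, the persistent nodal curves can be contracted to give a projective surface $X^\flat$ with Du Val singularities. Let these be $\C^2/G_j$, $j=1,\dots,k$, where $G_j\subset SL_2(\C)$ and the $j$-th point is resolved by $\mu_j$ curves. The orbifold Euler number of $X^\flat\setminus D$ is
\begin{equation}\label{eq:eps}
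\varepsilon(X,h)=e(U)+\sum_{j=1}^k\frac1{|G_j|}=12-e(D)-\sum_{j=1}^k\Big(\mu_j+1-\frac1{|G_j|}\Big)\le12 .
\end{equation}

\begin{proposition}\label{prop:cover}
Let $U_1\to U$ be a cover of degree $d$. There is a drift pair $(Y,h_Y)$ such that $U_1$ is the complement of a finite set in $U(Y,h_Y)$ and the map $Y\dashrightarrow X$ is balanced. The pair is unique up to isomorphism, deck transformations extend to automorphisms of it, and
\begin{equation}\label{eq:mult}
\varepsilon(Y,h_Y)=d\,\varepsilon(X,h).
\end{equation}
If \eqref{eq:sign} holds for $(X,h)$, then it holds for $(Y,h_Y)$.
\end{proposition}
\begin{proof}
\emph{Step 1: the canonical divisor.} Let $Z$ be the minimal resolution of the normalisation of $X^\flat$ in $\C(U_1)$, and let $\eta:Z\to X^\flat$ be the natural map. Both $D$ and $h$ descend to $X^\flat$, and we put $F=\eta^*D$. Let $\omega$ be the two-form on $X$ with divisor $-D$.

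Above a singular point of $X^\flat$ the normalisation is locally $\C^2$ modulo a subgroup of $G_j$, so its minimal resolution is crepant. Hence $K_Z=\dv\eta^*\omega$ is supported on $F$. Along a curve that maps onto $D_i$ with ramification index $a$, the form has a pole of order $a(m_i-1)+1>0$. So for an ample divisor $A$ on $X^\flat$,
\begin{equation}\label{eq:neg}
K_Z\bullet\eta^*A<0 .
\end{equation}

\emph{Step 2: contraction.} Every component of $F$ is orthogonal to $F$ and to $\eta^*h$. Contract $(-1)$-curves in the support of $F$ until none is left, obtaining $\psi:Z\to Y$. Then $F=\psi^*F_Y$ and $\eta^*h=\psi^*h_1$, where $F_Y\neq0$ is effective and nef with square zero. The divisor $K_Y$ is supported on $F_Y$, so $K_Y\bullet F_Y=0$.

Let $C$ be a component of $F_Y$. By the Hodge index theorem, either $C$ is numerically proportional to $F_Y$, or $C\bullet C<0$. In the first case $K_Y\bullet C=0$. In the second $K_Y\bullet C\geq0$ by adjunction, since $C$ is not a $(-1)$-curve. As $K_Y\bullet F_Y=0$, all these numbers vanish. Hence $K_Y\bullet K_Y=0$, and so $K_Y\equiv-cF_Y$ for some $c\in\Q$. The divisor $K_Z-\psi^*K_Y$ is effective, so \eqref{eq:neg} gives $-c\,F\bullet\eta^*A<0$. Thus $c>0$.

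\emph{Step 3: $Y$ is a Sakai surface.} The class $-K_Y$ is nef and numerically nonzero, so $Y$ is birationally ruled. By Noether's formula its Picard number is $10-8h^1(\mathcal O_Y)$. Since $|h_1|^2=d|h|^2>0$, the classes $F_Y$, $h_1$ and an ample class are independent. Therefore $h^1(\mathcal O_Y)=0$ and $Y$ is rational. Riemann--Roch gives an effective anticanonical divisor $D_Y$. Iitaka dimension is preserved by pullback under surjective morphisms \cite[Th.~5.13]{Ueno}, so $F_Y$ has Iitaka dimension zero, as $D$ does. Hence $D_Y=cF_Y$ and $Y$ is a Sakai surface.

Put $h_Y=h_1/(cd)$. Then $(Y,h_Y)$ is a drift pair, and \eqref{eq:bal} holds on any smooth model dominating $Z$ and $X$. Uniqueness and the extension of deck transformations follow from Lemma \ref{lem:rigid}, because the birational maps in question are balanced.

\emph{Step 4: nodal curves and Euler numbers.} We have $Y\setminus D_Y=Z\setminus F$. A nodal curve of $Y$ is either contracted by $\eta$, or mapped onto the image of a non-persistent nodal curve $C$ of $X$. In the first case it is persistent. In the second its product with $h_Y$ is a positive multiple of $C\bullet h\neq0$. This proves the last claim. It also shows that $Y^\flat\setminus D_Y$ is the normalisation of $X^\flat\setminus D$ in $\C(U_1)$, so $U(Y,h_Y)\setminus U_1$ is finite.

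The points above the $j$-th singularity correspond to the orbits of $G_j$ on the $d$ sheets, and their local groups are the stabilisers. The reciprocals of the orders of these groups sum to $d/|G_j|$. Together with $e(U_1)=d\,e(U)$, this gives \eqref{eq:mult}.
\end{proof}

\subsection{The unfolding}

Bounding covers by orbifold Euler numbers is a familiar device, used for instance for K3 surfaces in \cite{Xiao}. Fundamental groups of log Calabi--Yau surfaces can be infinite \cite{GLM}. Here finiteness comes from the existence of the drift.

\begin{lemma}\label{lem:euler}
Every drift pair has $\varepsilon(X,h)\ge\half$. Consequently every cover of $U$ has degree at most $24$.
\end{lemma}
\begin{proof}
Let $m=\sum\mu_j$. The $r+1$ classes $[D_i]$, the $m$ persistent nodal classes and $h$ are linearly independent in $\delta^\perp$, which has rank $9$. So $m\le7-r$. We use the inequalities
\begin{equation}\label{eq:ineq}
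\mu_j+1-\frac1{|G_j|}\le\frac32\mu_j,\qquad \mu_j+1-\frac1{|G_j|}\le\frac76\mu_j+\frac13 .
\end{equation}
They hold for $\mu_j=1,2,3$, where the left side is $\frac32,\frac83,\frac{15}4$, and for $\mu_j\ge4$ they hold even without the term $1/|G_j|$.

For elliptic and multiplicative types, the first inequality gives $\varepsilon\ge11-r-\frac32(7-r)=\frac{r+1}2$. For additive types it gives $\varepsilon\ge\frac{r-1}2$, which is enough when $r\ge2$.

There remain the additive types with $r=0,1$, where $\mathcal R^\perp=E_8^{(1)},E_7^{(1)}$. Each diagram is a tree with $9-r$ vertices, one of valency three and the rest of valency at most two. By Lemma \ref{lem:parabolic}, the diagram of the persistent curves is obtained from it by deleting $9-r-m$ vertices. So it has $k\le11-r-m$ components. The second inequality in \eqref{eq:ineq} now gives
\[
\varepsilon\ge10-r-\frac76m-\frac{11-r-m}3=\frac{19}3-\frac23r-\frac56m\ge\frac12+\frac r6 .
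\]
The bound on degrees follows from \eqref{eq:eps} and \eqref{eq:mult}.
\end{proof}

Any two covers are dominated by a third. So a cover of maximal degree dominates all others, is unique up to isomorphism, and is Galois.

\begin{definition}
The \emph{unfolding} $(\widetilde X,\tilde h)$ of $(X,h)$ is the pair that Proposition \ref{prop:cover} attaches to the maximal cover of $U$. We write $G$ for the group of deck transformations.
\end{definition}

\begin{lemma}\label{lem:solv}
Every finite group of automorphisms of a Sakai surface is solvable.
\end{lemma}
\begin{proof}
The group preserves $D$. If $D$ is a smooth elliptic curve, consider the action on $D$, whose automorphism group is solvable. Otherwise consider the action on the set of local branches of the support of $D$ at its singular points. By Kodaira's list, this factors through a dihedral group or a subgroup of $S_4$.

In both cases the kernel fixes a point of the surface and preserves a line in the tangent plane there. A finite group fixing a point acts faithfully on the tangent plane, and with an invariant line it is diagonalisable. So the kernel is abelian.
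\end{proof}

\begin{lemma}\label{lem:torsion}
The group $G$ is trivial if and only if $\Pic(X)/\mathsf M$ is torsion-free.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:solv}, $G\ne1$ if and only if $U$ has a cyclic cover of some prime degree $l$. By Kummer theory, such covers come from adjoining $\phi^{1/l}$, where $\phi\in\C(X)$ is not an $l$-th power and $\dv\phi=lA-B$ with $B$ supported on $X\setminus U$. A relation of this form exists for a given divisor $A$ exactly when $l[A]\in\mathsf M$. So it suffices to show that $\phi$ is an $l$-th power exactly when $[A]\in\mathsf M$.

If $\phi=\phi_1^l$, then $A-\dv\phi_1$ is supported on $X\setminus U$. Conversely, let $A\sim B_1$ with $B_1$ supported on $X\setminus U$. Then $B\sim lB_1$, so $B=lB_1$ by Lemma \ref{lem:nodal}. Hence $\dv\phi$ is $l$ times a principal divisor.
\end{proof}

The unfolding also carries discrete Painlev\'e dynamics. Note that the $j$-th iterate of an equation has drift pair $(X,jh)$, the same open set $U$, and unfolding $(\widetilde X,j\tilde h)$.

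\begin{lemma}\label{lem:lift}
If $(X,h)$ is the drift pair of an equation, then so is $(\widetilde X,j\tilde h)$ for some integer $j\ge1$.
\end{lemma}
\begin{proof}
Choose $j$ such that $v=j\tilde h$ is integral. Since $\delta^\perp$ is even, $\tau_v$ preserves $\Pic(\widetilde X)$. Let $H$ be the class of a line for some blowdown $\widetilde X\to\p^2$, and put $H_n=\tau_{-nv}(H)$ for $n\geq0$.

We claim that $H_n$ is nef. Let $C$ be an irreducible curve. If $C\bullet\delta=0$, then $H_n\bullet C=H\bullet C-3n\,v\bullet C\ge0$ by \eqref{eq:sign} and Proposition \ref{prop:cover}. If $C\bullet\delta>0$, then $C\bullet C+C\bullet\delta\ge0$ by adjunction. So $\tau_{nv}(C)$ is effective by Riemann--Roch, and $H_n\bullet C=H\bullet\tau_{nv}(C)\ge0$.

On a rational surface with an effective anticanonical divisor, a nef class $F$ with $F\bullet\delta\ge2$ is base point free and has $h^1=0$ \cite[Th.~III.1]{Har}. Since $H_n\bullet H_n=1$ and $H_n\bullet\delta=3$, the class $H_n$ defines a birational morphism $\pi_n:\widetilde X\to\p^2$. Take $X_n=\widetilde X$ and $\varphi_n=\mathrm{id}$, and identify $\Pic(X_n)$ with $\Pic(\widetilde X)$ by $\tau_{nv}$. This is an equation with generator $\tau_v$.
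\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The properties of $G$ are Lemmas \ref{lem:euler} and \ref{lem:solv}.

(1) If the unfoldings are isomorphic, the image of $\widetilde X$ in $X\times X'$ is a balanced correspondence. It generates a change of variables by Proposition \ref{prop:growth}.

Conversely, let $(\Gamma_n)$ be a change of variables, so that $\Gamma_0$ is balanced. By Lemma \ref{lem:branch}, applied to both projections, $\Gamma_0$ is birational to a cover of $U$ and to a cover of $U'$. Let $(Y,h_Y)$ and $(Y',h_{Y'})$ be the associated pairs. The induced birational map $Y\dashrightarrow Y'$ is balanced, so it is an isomorphism of pairs by Lemma \ref{lem:rigid}. Removing finitely many points from a smooth surface does not change its fundamental group. So the maximal covers of $U(Y,h_Y)$ and of $U$ have the same function field, and by Lemma \ref{lem:rigid} the unfolding of $(Y,h_Y)$ is $(\widetilde X,\tilde h)$. The same holds for $Y'$. This gives an isomorphism of unfoldings under which $\widetilde X$ maps onto $\Gamma_0$.

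(2) The first two conditions are equivalent by Lemma \ref{lem:torsion}. If $G=1$, the third holds by Lemma \ref{lem:branch}. If $G\neq1$, the graph of $\widetilde X\dashrightarrow X$ gives a $|G|$-valued change of variables from the $j$-th iterate to the equation of Lemma \ref{lem:lift}.

(3) Now $\mathsf M/\Z\delta\subset E_8$ is zero or an irreducible root lattice of rank at most $7$. Torsion in the quotient would give it a proper even overlattice, so its determinant would have a square factor. This leaves $A_7$ and $D_r$ with $3\le r\le7$, where $D_3=A_3$. The nonzero classes in $D_r^*/D_r$ have norms $1$ and $r/4$ modulo $2$, so $D_r$ has no proper even overlattice in this range. Only the non-primitive $A_7$ remains.
\end{proof}

\section{Equations of surface type $D_5^{(1)}$}\label{sec:D5}

\subsection{Reference model and root data}

We use the model of \cite{KNY}, as recalled in \cite[Sec.~2]{DFS26}. Let $a_0+a_1+a_2+a_3=1$ and $t\ne0$. The surface $X_{\boldsymbol a,t}$ is the blowup of $\p^1\times\p^1$ at $(q,p)=(\infty,-t)$, $(\infty,0)$, $(0,\infty)$, $(1,\infty)$, and at the infinitely near points where, respectively, $q(p+t)=-a_0$, $qp=-a_2$, $qp=a_1$, $(q-1)p=a_3$. The components of $D$ have classes
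\[
\E_1-\E_2,\quad \E_3-\E_4,\quad \h_q-\E_1-\E_3,\quad \h_p-\E_5-\E_7,\quad \E_5-\E_6,\quad \E_7-\E_8,
\]
and the simple symmetry roots, with $\chi(\alpha_i)=a_i$, are
\[
\alpha_0=\h_p-\E_1-\E_2,\quad\alpha_1=\h_q-\E_5-\E_6,\quad\alpha_2=\h_p-\E_3-\E_4,\quad\alpha_3=\h_q-\E_7-\E_8 .
\]
The isometries that permute the components of $D$ form the group $\W$ \cite[Th.~26]{Sak}, which acts on the family by the Cremona action. In this action the generator $w_i$ gives an isomorphism inducing the reflection in $\alpha_i$ when $a_i\ne0$, and gives the identity when $a_i=0$.

Introduce coordinates $\theta\in\C^3$ by
\[
a_0=1-\theta_1-\theta_2,\qquad a_1=\theta_2-\theta_3,\qquad a_2=\theta_1-\theta_2,\qquad a_3=\theta_2+\theta_3 .
\]
The real roots become the functions $\pm\theta_i\pm\theta_j+k$, with $i\neq j$ and $k\in\Z$. The diagram automorphisms $(\alpha_0\alpha_2)$ and $(\alpha_0\alpha_3)(\alpha_1\alpha_2)$ send $\theta$ to $(1-\theta_1,\theta_2,\theta_3)$ and to $u-(\theta_3,\theta_2,\theta_1)$, where $u=(\half,\half,\half)$. So $\W$ consists of the maps
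\[
\theta\mapsto\sigma\theta+\lambda,\qquad \sigma\text{ a signed permutation},\quad\lambda\in P=\Z^3+\Z u .
\]

Let $\Delta$ be the set of nodal classes of some $X_{\boldsymbol a,t}$, and let $\mathscr A_\Delta$ be the affine subspace on which it vanishes. Effective roots are positive, because $(\h_q+\h_p)\bullet\alpha_i=1$. So a very general point of $\mathscr A_\Delta$ also has $\nod=\Delta$. The symmetry group is the stabiliser $\mathcal S_\Delta$ of $\Delta$ in $\W$ \cite[Th.~26]{Sak}. At such a point the Cremona action of $w\in\mathcal S_\Delta$ induces $w$ times a product of reflections in $\Delta$. This product preserves $\Delta$, so it is trivial. For $w$ of infinite order we thus obtain a family of equations over $\mathscr A_\Delta\times\C^*$, which we call the \emph{nodal family} $(\Delta,w)$. We allow $\Delta=\emptyset$.

\subsection{Classification and symmetry types}

\begin{table}[htb]
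\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
$\Delta$ & $\sigma\theta$ & $\lambda\in P$\\ \hline
$\emptyset$ & $(\theta_1,\theta_2,\theta_3)$ & $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, \ $\lambda\ne0$\\
& $(\theta_1,\theta_2,-\theta_3)$ & $\lambda_1\ge\lambda_2\ge0$, \ $\lambda_1>0$, \ $\lambda_3\in\{0,\half\}$\\
& $(\theta_2,\theta_1,\theta_3)$ & $\lambda_1-\lambda_2\in\{0,1\}$, \ $\lambda_1+\lambda_2\ge0$, \ $\lambda_3\ge0$, \ $\lambda\neq0$\\
& $(-\theta_1,-\theta_2,\theta_3)$ & $(0,0,j)$, \ $(1,0,j)$, \ $(\half,\half,j-\half)$\\
& $(\theta_2,\theta_1,-\theta_3)$ & $(j,0,0)$, \ $(j-\half,\half,\half)$\\
& $(-\theta_2,\theta_1,\theta_3)$ & $ju$\\
& $(\theta_2,\theta_3,\theta_1)$ & $j(\half,\half,-\half)$\\ \hline
$A_1$: $\{\alpha_2\}$ & $(\theta_1,\theta_2,\theta_3)$ & $\lambda_1=\lambda_2\ge0$, \ $\lambda_3\ge0$, \ $\lambda\ne0$\\
& $(\theta_1,\theta_2,-\theta_3)$ & $ju$\\
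& $(-\theta_2,-\theta_1,\theta_3)$ & $ju$\\ \hline
$2A_1$: $\{\alpha_1,\alpha_3\}$ & $(\theta_1,\theta_2,\pm\theta_3)$ & $(j,0,0)$\\ \hline
$A_2$: $\{\alpha_1,\alpha_2\}$ & $(\theta_1,\theta_2,\theta_3)$ & $ju$\\ \hline
\end{tabular}
\caption{The nodal families of surface type $D_5^{(1)}$, with generator $\theta\mapsto\sigma\theta+\lambda$. Here $j$ runs through the positive integers and $u=(\frac12,\frac12,\frac12)$.}
\label{table}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:D5}]
By Theorem \ref{thm:bir}(3), equivalent nodal families have pairs $(\Delta,w)$ conjugate under $\W$. Conversely, as noted in \cite{DFS26}, the Cremona action of a conjugating element is an equivalence. By Lemma \ref{lem:parabolic} and the symmetries of the diagram, $\Delta$ is conjugate to exactly one of the four sets in the table or to $\{\alpha_1,\alpha_2,\alpha_3\}$. It remains to find the conjugacy classes of infinite order in each $\mathcal S_\Delta$.

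These sets consist of linear functions of $\theta$. So $\mathcal S_\Delta=P_\Delta\rtimes B_\Delta$, where $P_\Delta=P\cap\mathscr A_\Delta$ and $B_\Delta$ is the group of signed permutations preserving $\Delta$. The classes with linear part $\sigma$ correspond to the orbits of the centraliser of $\sigma$ on $P_\Delta/(1-\sigma)P_\Delta$. The order is infinite exactly when $\lambda$ has nonzero projection to the fixed space of $\sigma$.

\emph{No nodal curves.} Seven classes of signed permutations have a fixed vector, namely those with a positive cycle, and the table lists them. The case $\sigma=1$ is clear. For the other six, in the order of the table, we have:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{basis of }(1-\sigma)P&\text{invariants of the coset of }\lambda&\text{action of the centraliser}\\ \hline
(0,0,1)&\lambda_1,\ \lambda_2&\text{signed permutations}\\
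(1,-1,0)&\lambda_1+\lambda_2,\ \lambda_3&\text{independent signs}\\
(1,1,0),\ (1,-1,0)&\lambda_3,\ \lambda_1+\lambda_2\bmod2&\text{sign of }\lambda_3;\text{ parity if }\lambda\notin\Z^3\\
(1,-1,0),\ (0,0,1)&\lambda_1+\lambda_2,\ 2\lambda_3\bmod 2&\text{sign of }\lambda_1+\lambda_2\\
(1,0,0),\ (0,1,0)&\lambda_3&\text{sign}\\
(1,-1,0),\ (0,1,-1)&\lambda_1+\lambda_2+\lambda_3&\text{sign}
\end{array}
\]
Table \ref{table} contains one representative of each orbit of infinite order.

\emph{Type $A_1$.} Here $P_\Delta=\{\lambda\in P:\lambda_1=\lambda_2\}$. The group $B_\Delta\cong(\Z/2\Z)^2$ is generated by the two reflections in the table, and their product gives only elements of finite order. For these reflections $(1-\sigma)P_\Delta$ is $\Z(0,0,1)$ and $\Z(1,1,0)$, so the class is determined by $|\lambda_1|$ and by $|\lambda_3|$ respectively. The elements with $\lambda\in\Z^3$ form a product of two infinite dihedral groups, and the involution $\theta\mapsto u-(\theta_2,\theta_1,\theta_3)$ generates a complement.

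\emph{Type $2A_1$.} Here $P_\Delta=\Z(1,0,0)$, and $B_\Delta$ consists of the sign changes of $\theta_1$ and $\theta_3$. So $\mathcal S_\Delta\cong W(A_1^{(1)})\times\Z/2\Z$, with the stated classes.

\emph{Type $A_2$.} Here $P_\Delta=\Z u$, and $B_\Delta$ is generated by $\theta\mapsto-(\theta_3,\theta_2,\theta_1)$. So $\mathcal S_\Delta\cong W(A_1^{(1)})$, with the stated classes.

\emph{Type $A_3$.} Here $P_\Delta=0$, so there are no equations.
\end{proof}

\subsection{Algebraic equivalence}

\begin{proposition}\label{prop:D5alg}
Suppose that two equations of surface type $D_5^{(1)}$ do not both have persistent nodal type $2A_1$. Then every algebraic change of variables between them is birational.
\end{proposition}
\begin{proof}
The persistent nodal classes are conjugate to one of the four sets in Table \ref{table}. Modulo the components of $D$, the Picard lattice is free on $\E_1,\E_3,\E_5,\E_7$, and
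\[
\alpha_1=\E_1+\E_3-2\E_5,\qquad\alpha_2=\E_5+\E_7-2\E_3 .
\]
These two vectors extend to a basis by adding $\E_3$ and $\E_5$. So by Theorem \ref{thm:alg}(2), a pair of type $\emptyset$, $A_1$ or $A_2$ is its own unfolding, and changes of variables among such equations are birational.

By \eqref{eq:eps}, with $e(D)=7$, these three types have $\varepsilon=5$, $\frac72$ and $\frac73$. Type $2A_1$ has $\varepsilon=2$, so by \eqref{eq:mult} its unfolding has $\varepsilon\in2\Z$. It is therefore not algebraically equivalent to any of the other three.
\end{proof}

For type $2A_1$ we have $\alpha_3-\alpha_1=2(\E_5-\E_7)$ in the same quotient, so the unfolding is nontrivial.

\subsection{The Laguerre and Meixner weights}

The reference equations of \cite[Sec.~2.3]{DFS26} are generated by
\[
T_{\mathrm{KNY}}=\rho^2w_1w_3w_2w_0:\ \theta\mapsto\theta-(0,1,0),\qquad
T_{\mathrm{Sak}}=\rho\,w_2w_1w_0:\ \theta\mapsto\theta-u,
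\]
where $\rho$ now denotes a rotation of the diagram. Their drifts have $|h|^2=1$ and $|h|^2=\frac34$. By \cite[Secs.~4.1, 4.3]{DFS26}, the systems \eqref{pL} and \eqref{gM} are transformed into these equations by, respectively,
\begin{align}
q&=\frac{(f-1)(fg-g+n)}{sf},& p&=\frac{s(g-n)}{fg-g+n},& \boldsymbol a&=(\alpha+n,\,-n,\,\gamma+n,\,1-\alpha-\gamma-n),\label{eq:aL}\\
q&=\frac{(\gamma-1)y(y-c)}{c^2(x+y)},& p&=\frac{c(x+c)}{y-c}+\frac{a_3}{q-1},& \boldsymbol a&=(n+1,\,\gamma-1,\,2-\beta,\,\beta-\gamma-n-1),\label{eq:aM}
\end{align}
with $t=s$ and $t=c$. These maps are birational and of bounded degree for all the parameter values we allow, so we may work in the coordinates $(q,p)$.

\begin{remark}
In \cite{DFS26} the constant term in the last numerator of \eqref{pL} is printed as $\alpha+2n+1$, and $a_3$ in \eqref{eq:aM} as $-\gamma-n$. We have used the values required by the blowup points, the changes of variables and the normalisation $\sum a_i=1$ given there.
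\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
The reflections in $T_{\mathrm{KNY}}$ are applied when the relevant root variable equals $a_0$, $a_2$, $1-a_1$ and $1-a_3$. For $T_{\mathrm{Sak}}$ the values are $a_0$, $a_0+a_1$ and $1-a_3$. Each value increases by one at every step, so all are nonzero for large $n$. From then on both systems satisfy Definition \ref{def:eq}, with generators $T_{\mathrm{KNY}}$ and $T_{\mathrm{Sak}}$.

By \eqref{eq:sign}, the persistent nodal classes form a base for the roots that vanish at $\boldsymbol a$ and are orthogonal to $h$. Up to sign and multiples of $\delta$, the roots orthogonal to the drift of $T_{\mathrm{KNY}}$ are $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$. They are mutually orthogonal, and their values in \eqref{eq:aL} are $\gamma$ and $1-\alpha$. For $T_{\mathrm{Sak}}$ the roots are $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$, with values $\gamma-1$, $2-\beta$ and $\gamma-\beta+1$ in \eqref{eq:aM}. This proves (1) and (2).

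Only one of the six classes has type $2A_1$. So by Proposition \ref{prop:D5alg} and Theorem \ref{thm:bir}(2), an algebraic equivalence between different classes would give an isomorphism of drift pairs. This would preserve both $|h|^2$ and the persistent nodal type, which together separate the classes. For the $j$-th iterate of \eqref{pL} and the $k$-th iterate of \eqref{gM}, the same argument gives $j^2=\frac34k^2$, which has no solution in positive integers.
\end{proof}

In Table \ref{table}, the class of $T_{\mathrm{KNY}}$ occurs once for each of the types $\emptyset$, $A_1$, $2A_1$, and that of $T_{\mathrm{Sak}}$ once for each of $\emptyset$, $A_1$, $A_2$. So the two weights realise every nodal type compatible with these translations. The two classes not among the examples of \cite{DFS26} are represented by $xe^{-x}$ on $[0,s]$ and by $(k+1)c^k/k!$ on $\Z_{\ge0}$.

\section{Discussion}\label{sec:disc}

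Theorems \ref{thm:bir} and \ref{thm:D5} justify the refined equivalence problem of \cite{DFS26}: the generator and the nodal curves, up to simultaneous conjugation, are invariants of a family, and for nodal families of type $D_5^{(1)}$ they are complete. Theorem \ref{thm:alg} gives the nodal curves fixed by the dynamics a further meaning. Apart from the anticanonical divisor, they are the only curves along which an algebraic transformation can branch.

Our results have some limits. We have excluded periodic coefficients, where the surface is elliptic and Lemma \ref{lem:nodal} fails. We do not claim that the bound $24$ is optimal; the groups found in \cite{BS} for multiplicative types have order at most $8$. The invariants are complete for all surface types, but we have tabulated the families only for $D_5^{(1)}$. Finally, we have compared equations and not particular solutions. The recurrence coefficients of a given weight form a single solution, and algebraic relations between two such sequences are a separate question.

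\end{document}
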